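\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}
\def\Var{\mathrm{Var}}\def\Cov{\mathrm{Cov}}\def\Ent{\mathrm{Ent}}
\def\la{\lambda}\def\th{\theta}\def\eps{\varepsilon}\def\de{\delta}
\def\cK{\mathcal K}\def\cO{\mathcal O}\def\dw{d_{\mathrm W}}\def\ov{\overline}

\begin{document}
\title{\bf Two-scale stabilization in the uniform norm:\\ Donsker theorems on the Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

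\begin{abstract}
We prove functional central limit theorems in the uniform norm for geometric Poisson functionals indexed by one or two radii. Large features are not truncated, and the radii may cross percolation thresholds. A maximal inequality of Poincar\'e type reduces tightness to bounds on the total variation of the add-one cost, with no stabilization assumption. For supermodular functionals, we bound the two-scale discrepancy of Lachi\`eze-Rey, Peccati and Yang by the regularity of the limiting mean. There are three applications. (i) For \v Cech and Vietoris--Rips complexes, in every dimension and degree, the whole persistent Betti function converges to a continuous Gaussian field at a polynomial rate, provided the sampling density is quantitatively non-flat. (ii) For all Lipschitz densities, including the uniform one, the same holds for the \v Cech persistent Betti functions in the plane and for the \v Cech Betti curves in dimension three. In general, a Betti curve obeys a Donsker theorem if and only if its limiting mean is differentiable. (iii) The edge lengths of the Euclidean minimal spanning tree obey a Donsker theorem in every dimension.
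\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Overview}

A functional of a Poisson measure is {\bf weakly stabilizing} if the effect of inserting one point converges as the window grows. Penrose and Yukich \cite{PY}, building on Kesten and Lee \cite{KL}, showed that this property and a moment bound imply a central limit theorem (CLT). Lachi\`eze-Rey, Peccati and Yang \cite{LPY}, following Chatterjee and Sen \cite{CS}, made the principle quantitative by comparing add-one costs at two scales. They treated finitely many statistics of the edge lengths of the {\bf minimal spanning tree} (MST), and the number of components of a geometric graph. When $d\ge3$, their rates for the tree and for the critical graph are logarithmic. Later criteria, such as \cite{SBP,Su,TY}, also concern finitely many functionals at a time.

The objects behind these applications are random {\it functions} of a radius: the empirical distribution function of the edge lengths, the {\bf Betti curves}, and the {\bf persistent Betti function}, which encodes a persistence diagram. Their finite-dimensional limits are known \cite{Pe,YSA,HST,KP,OT}. Confidence bands and Kolmogorov--Smirnov tests need convergence in the uniform norm. To our knowledge, in the thermodynamic regime this has been obtained only when long-range topology is absent or removed: for the Euler characteristic \cite{TO,KRP}, for planar features of bounded size \cite{BCHS}, and for cylindrical windows \cite{KH}. The difficulty is that the range of radii contains percolation thresholds, where the dependence has long range. In higher degrees no rate of stabilization is known at all.

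We remove these restrictions in three steps.
\begin{itemize}
\item[(1)] Tightness follows from bounds on the total variation of the add-one cost as a function of the radius (Theorems \ref{t:doob} and \ref{t:tight}). This gives a functional version of the Penrose--Yukich theorem.
\item[(2)] For supermodular functionals, the two-scale discrepancy is bounded by a second difference of the limiting mean. This gives Gaussian approximation in the uniform norm at a polynomial rate (Proposition \ref{p:two} and Theorem \ref{t:main}).
\item[(3)] Persistent Betti numbers are linear combinations of supermodular functionals. We prove the required regularity in every degree for non-flat densities, and in the extreme degrees for all densities (Theorems \ref{t:pers}, \ref{t:iff} and \ref{t:mst}).
\end{itemize}

Step (1) starts from a Poisson analogue of the inequality of Ivanisvili, van Handel and Volberg \cite{IHV} on the discrete cube, itself modelled on the Gaussian inequality of Maurey and Pisier \cite{Pi}. Gordin \cite{Go} obtained versions for the biased cube and a Poisson limit. We claim no novelty for this idea, only for its use to prove tightness. The approximation by independent cubes is as in Trinh \cite{Tr}, and monotonicity of dimensions is the source of stabilization in \cite{HST}. The link between differentiability of the number of clusters and their large-scale geometry goes back to Aizenman, Kesten and Newman \cite{AKN}.

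Two questions are left open. Our exponents are small and surely not optimal. For the uniform density, we do not decide whether the limiting Betti curves are differentiable in the remaining degrees (Remark \ref{r:corner}).

\subsection{Framework and basic notation}

Let $\eta$ be a Poisson measure with finite intensity $\la$, and write $D_xF=F(\eta+\de_x)-F(\eta)$ for the {\bf add-one cost}. We write $F\in\mathbb D^{1,2}$ if $F\in L^2(\PP)$ and $DF\in L^2(\PP\otimes\la)$, and set $\ov F=F-\EE F$. For $s\in(0,1]$, let $\xi_s$ be a Poisson measure with intensity $s\la$, independent of $\eta$, and put $\hat\xi_s(\phi)=\int\phi\,d\xi_s-s\int\phi\,d\la$.

All processes, and their means, are right-continuous in their parameters. For a process $(F_t)$ and an interval $I$, we denote by $V_x(I)$ the total variation of $t\mapsto D_xF_t$ on $I$. The symbol $\Rightarrow$ stands for weak convergence in the uniform norm. We write $\dw$ for the 1-Wasserstein distance on $\RR^m$, and
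\[
d_\infty(X,G)=\inf\EE\sup_\th|X(\th)-G(\th)|,
\]
where the infimum is over all couplings. Positive constants $c,C$ may change from line to line, and never depend on $n$, $\ell$ or $\th$.

\subsection{General estimates}

The first statement compares a family of Poisson functionals with an ordinary empirical process, indexed by their add-one costs.

\begin{theorem}[Transference]\label{t:trans}
For $F_1,\dots,F_m\in\mathbb D^{1,2}$ and $q\in[1,\infty)$,
\begin{equation}\label{e:trans}
\Big\|\max_i|\ov F_i|\Big\|_q\le\int_0^1\Big\|\max_i|\hat\xi_s(DF_i)|\Big\|_q\frac{ds}s.
\end{equation}
In particular, if $\la$ has total mass $N\ge2$, then
\begin{equation}\label{e:max}
\EE\max_i|\ov F_i|\le C\sqrt{\log2m}\;\EE\max_i\|DF_i\|_{L^2(\la)}+C\log(2m)\log N\;\EE\max_i\|DF_i\|_{L^\infty(\la)}.
\end{equation}
\end{theorem}

With one real parameter there is no logarithmic loss.

\begin{theorem}[Maximal Poincar\'e inequality]\label{t:doob}
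If $F_t\in\mathbb D^{1,2}$ for all $t\in I=[t_0,t_1]$, then
\[
\EE\sup_{t\in I}|\ov F_t-\ov F_{t_0}|^2\le16\,\EE\int V_x(I)^2\la(dx).
\]
\end{theorem}

\begin{theorem}[Tightness without stabilization]\label{t:tight}
Let $I$ be a compact interval. For each $n$, let $(F^n_t)_{t\in I}$ be a process of $\mathbb D^{1,2}$ functionals of a Poisson measure with intensity $\la_n$, of total mass $N_n\to\infty$. Let $V^n_x$ be the corresponding variations. Assume that
\begin{itemize}
\item[\rm(V1)] $\EE\int V^n_x(I)^4\la_n(dx)\le CN_n$;
\item[\rm(V2)] for every $\de>0$, one can divide $I$ into finitely many closed intervals $I_j$ such that $\EE\int V_x^n(I_j)\la_n(dx)\le\de N_n$ for all $j$ and all large $n$.
\end{itemize}
Then $X_n(t)=N_n^{-1/2}\ov{F^n_t}$ satisfies
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\EE\sup_{|t-t'|\le\eps}|X_n(t)-X_n(t')|^2=0.
\]
Hence, if the finite-dimensional distributions of $X_n$ converge on a dense subset of $I$, then $X_n\Rightarrow G$ for a continuous process $G$.
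\end{theorem}

\begin{remark}[Connection with weak stabilization]
Weak stabilization and the fourth moment condition of \cite[Theorem 3.1]{PY} are preserved by linear combinations. So if every $F_t$ satisfies them, the finite-dimensional limits are Gaussian, and (V1)--(V2) give a Donsker theorem. Condition (V2) involves only first moments, and no rate is required.
\end{remark}

\subsection{The Euclidean setting}

Let $d\ge2$ and let $f$ be a Lipschitz probability density on $[0,1]^d$. For an integer $n\ge2$, put $B_n=[0,n)^d$. Let $\eta_n$ be a Poisson process on $B_n$ with intensity $\la_n(dx)=f(x/n)dx$, of total mass $n^d$. We identify point measures with finite sets. The parameter set is $\Theta=[0,T]^p$, ordered coordinatewise.

\begin{definition}\label{d:sm}
Let $(H_\th)_{\th\in\Theta}$ be translation-invariant functionals of finite subsets of $\RR^d$, with $H_\th(\emptyset)=0$. They form a {\bf supermodular family} if the following hold for some $\kappa<\infty$.
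\begin{itemize}
\item[(S1)] For $x\notin\chi$, the cost $D_xH_\th(\chi)$ is nondecreasing in $\chi$ and in $\th$, and
\[
0\le D_xH_\th(\chi)\le W_x(\chi):=\kappa\,(1+|\chi\cap B(x,\kappa)|)^\kappa .
\]
\item[(S2)] $H_\th(\chi\cup\chi')=H_\th(\chi)+H_\th(\chi')$ whenever $\mathrm{dist}(\chi,\chi')>\kappa$.
\item[(S3)] If $\chi$ is a Poisson process of constant intensity $v$ on $B_n$ and $\th\le\th'$, then $\EE[H_{\th'}(\chi)-H_\th(\chi)]\le C_vn^d\|\th'-\th\|$.
\end{itemize}
\end{definition}

For an integer $\ell\ge1$, let $H^{[\ell]}_\th(\chi)=\sum_QH_\th(\chi\cap Q)$. The sum runs over the cubes $Q=\ell z+B_\ell$, $z\in\mathbb Z^d$, that are contained in $B_n$. Thus $D_xH_\th^{[\ell]}$ is the add-one cost seen at the smaller scale $\ell$.

\begin{proposition}[Two-scale stabilization from convexity]\label{p:two}
Let $H$ be a supermodular family. The mean of $n^{-d}H_\th$, under a Poisson process of constant intensity $v$ on $B_n$, converges to a convex function $g_\th(v)$. Under the intensity $t\la_n$ it converges to
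\[
h_\th(t)=\int g_\th(tf(y))\,dy.
\]
Define
\[
\omega_\th(\eps)=\frac{h_\th(1+\eps)+h_\th(1-\eps)-2h_\th(1)}{\eps},\qquad
\psi_\th(\ell)=\inf_{0<\eps\le1/2}\Big\{\omega_\th(\eps)+\frac1{\ell\eps}\Big\}.
\]
Then, for $\ell\le\sqrt n$,
\begin{equation}\label{e:two}
n^{-d}\int\EE\big|D_xH_\th(\eta_n)-D_xH^{[\ell]}_\th(\eta_n)\big|\,\la_n(dx)\le C\psi_\th(\ell).
\end{equation}
\end{proposition}

Note that $\psi_\th(\ell)\to0$ exactly when $h_\th$ is differentiable at $1$.

\begin{theorem}[Uniform two-scale stabilization]\label{t:main}
Consider finitely many supermodular families $H^i$, and let $X_n(i,\th)=n^{-d/2}\ov{H^i_\th(\eta_n)}$.
\begin{itemize}
\item[\bf(a)] If $p=1$ and every $h^i_\th$ is differentiable at $1$, then $X_n\Rightarrow G$ for a continuous centered Gaussian process $G$.
\item[\bf(b)] Let $p$ be arbitrary. Suppose that $\omega^i_\th(\eps)\le C\eps^\gamma$ for some $\gamma>0$, all $i,\th$ and all $\eps\le1/2$. Then there are a continuous centered Gaussian field $G$ and an exponent $c=c(d,p,\gamma)>0$ such that
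\[
d_\infty(X_n,G)\le Cn^{-c}.
\]
\item[\bf(c)] Point {\bf(b)} remains true, with another Gaussian field, if $\eta_n$ is replaced by $n^d$ independent points with law $n^{-d}\la_n$.
\end{itemize}
\end{theorem}

\subsection{Plan of the paper}

Sections \ref{s:betti} and \ref{s:mst} contain the applications to Betti numbers and to the MST. Appendix \ref{s:anc} lists the standard tools that we use. Appendix \ref{s:proofs} proves the results stated above.

\section{Application to persistent Betti numbers}\label{s:betti}

Let $\cK_r(\chi)$ be one of two complexes on a finite set $\chi$. The {\bf Vietoris--Rips complex} consists of the subsets of diameter at most $r$. The {\bf \v Cech complex} consists of the subsets whose closed balls of radius $r/2$ have a common point. Homology is taken over a fixed field. For $r\le s$, let $\beta_k^{r,s}$ be the rank of the map from the $k$-th homology of $\cK_r$ to that of $\cK_s$, and put $\beta_k(r)=\beta_k^{r,r}$. In particular, $\beta_0(r)$ is the number of components of the geometric graph of radius $r$.

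Let $Y$ have density $f$. We measure the flatness of $f$ by
\[
\mathsf c_f(\eps)=\sup_v\PP\big[|f(Y)-v|\le\eps\big].
\]

\begin{theorem}[Persistent Betti functions]\label{t:pers}
Fix $k\ge0$ and $T<\infty$, and let $X_n(r,s)=n^{-d/2}\ov{\beta_k^{r,s}(\eta_n)}$ for $0\le r\le s\le T$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $\mathsf c_f(\eps)\le C\eps^\gamma$ for some $\gamma>0$;
\item[\rm(ii)] $k=0$;
\item[\rm(iii)] $\cK$ is the \v Cech complex and $k=d-1$.
\end{itemize}
Then $d_\infty(X_n,G)\le Cn^{-c}$ for a continuous centered Gaussian field $G$ and some $c>0$. For the \v Cech complex with $d=3$ and $k=1$, the same holds for the curve $r\mapsto X_n(r,r)$, whatever $f$ is. All these statements also hold for $n^d$ independent points.
\end{theorem}

By van der Corput's sublevel set estimate, (i) holds for every nonconstant density that is real-analytic near $[0,1]^d$. A truncated Gaussian density is an example. Cases (ii) and (iii) allow the uniform density, and together they cover all the persistent homology of planar \v Cech complexes.

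\begin{theorem}[Betti curves]\label{t:iff}
For either complex and all $f$, $k$, $d$, let $X_n(r)=n^{-d/2}\ov{\beta_k(r)}$ and $b_k(r)=\lim_nn^{-d}\EE\beta_k(r)$, both computed for $\eta_n$. Then $\sup_n\EE\sup_{r\le T}X_n(r)^2<\infty$ for every $T$. Moreover, the following are equivalent:
\begin{itemize}
\item[\rm(1)] $b_k$ is differentiable on $(0,\infty)$;
\item[\rm(2)] on every $[0,T]$, $X_n\Rightarrow G$ for a continuous process $G$.
\end{itemize}
In this case $G$ is Gaussian. Both statements hold whenever $f(Y)$ has no atom.
\end{theorem}

\begin{remark}\label{r:corner}
For the uniform density, outside the cases of Theorem \ref{t:pers}, we do not know whether (1) holds. It may well fail in high dimension, since the homological transition of the mean-field model is of first order \cite{LiP}.
\end{remark}

\subsection{Supermodularity}

Write $C_k$ and $Z_k$ for the spaces of $k$-chains and $k$-cycles. Define
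\begin{gather*}
\sigma_k(r)=\dim C_k(\cK_r),\qquad z_k(r)=\dim Z_k(\cK_r),\\
y_k(r,s)=\dim\{\alpha\in C_k(\cK_s):\partial\alpha\in C_{k-1}(\cK_r)\}.
\end{gather*}

\begin{lemma}\label{l:sm}
The families $\sigma_k$, $z_k$ and $y_{k+1}$ are supermodular, and for $r\le s$,
\begin{equation}\label{e:dec}
\beta_k^{r,s}=z_k(r)+z_{k+1}(s)-y_{k+1}(r,s).
\end{equation}
For $r\ge s$ one has $y_{k+1}(r,s)=\sigma_{k+1}(s)$.
\end{lemma}

\begin{proof}
Consider the space that defines $y_{k+1}(r,s)$. The boundary operator maps it onto the space of cycles of $\cK_r$ that bound in $\cK_s$, with kernel $Z_{k+1}(\cK_s)$. This gives \eqref{e:dec}. The last assertion is clear.

Each functional is the dimension of a space of chains $E(\chi,\th)$ that increases with $\chi$ and $\th$. Moreover, $E(\chi,\th)$ consists of the elements of $E(\chi\cup\{x\},\th)$ that do not use the vertex $x$. Hence, if $\chi\subset\chi'\not\ni x$ and $\th\le\th'$, the natural map
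\[
E(\chi\cup\{x\},\th)/E(\chi,\th)\longrightarrow E(\chi'\cup\{x\},\th')/E(\chi',\th')
\]
is injective. The first quotient also embeds in the span of the simplices of the relevant dimension that contain $x$. This proves (S1), and (S2) is clear.

Finally, $E(\chi,\th)$ is cut out of $E(\chi,\th')$ by at most one linear condition for each simplex, of one of the two relevant dimensions, born between the two parameter values. By the Mecke formula and scaling, the mean number of $j$-simplices born in $(r,r']$ is at most $C_vn^d(r'^{dj}-r^{dj})$. This proves (S3).
\end{proof}

For $\sigma_j(r)$ the limiting mean is $g(v)=c_jr^{dj}v^{j+1}$, so that $\omega(\eps)\le C\eps$.

\subsection{Regularity of the limiting mean}

\begin{lemma}[Non-flat densities]\label{l:smear}
Every supermodular family satisfies $\omega_\th(\eps)\le C\,\mathsf c_f(\eps\|f\|_\infty)$.
\end{lemma}

\begin{proof}
By (S1), the convex function $g_\th$ is nondecreasing and Lipschitz on $[0,2\|f\|_\infty]$, uniformly in $\th$. Its second derivative is therefore a measure $\mu$ of bounded mass on $(0,2\|f\|_\infty)$. By convexity,
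\[
g_\th(v+v\eps)+g_\th(v-v\eps)-2g_\th(v)\le v\eps\,\mu\big((v-v\eps,v+v\eps)\big).
\]
Take $v=f(y)$, integrate in $y$, and use Fubini's theorem.
\end{proof}

\begin{lemma}[Extreme degrees]\label{l:akn}
Let $\beta$ be either $\beta_0(r)$ or the \v Cech number $\beta_{d-1}^{r,s}$, with $r\le s\le T$. Let $\mathsf b(v)$ be its limiting mean per unit volume at constant intensity $v$. Uniformly in $r,s$, in $0<v\le\|f\|_\infty$ and in $\eps\le1/2$,
\[
|\mathsf b(v+v\eps)+\mathsf b(v-v\eps)-2\mathsf b(v)|\le C\eps^2\log(1/\eps).
\]
\end{lemma}

\begin{proof}
Let $\cO_r$ be the union of the closed balls of radius $r/2$ around the points. In the first case, $\beta$ counts the components of $\mathsf A=\cO_r$. In the second case, put $\mathsf A=\RR^d\setminus\cO_r$. By the functorial nerve theorem \cite{BKRR} and Alexander duality, $\beta$ counts the bounded components of $\mathsf A$ that are not contained in $\cO_s$. In both cases we call these components {\it counted}.

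\smallskip\noindent\underline{\it Step 1: Decomposition by size.}
Tile $\RR^d$ by closed unit cubes. The {\it size} $|\Gamma|$ of a component $\Gamma$ is the number of cubes that it meets. Fix a cube $Q_0$ and let $M$ be the number of points within distance $T$ of it. The set $\mathsf A\cap Q_0$ has at most $U=C(1+M)^d$ components, by the standard bound for arrangements of hypersurfaces of bounded degree \cite[Chapter 7]{BPR}. For a Poisson process of intensity $v$ on $\RR^d$, define
\[
Y_j=\sum_\Gamma|\Gamma|^{-1}\le2^{-j}U,\qquad j\ge0,
\]
where $\Gamma$ ranges over the counted components that meet $Q_0$ and satisfy $2^j\le|\Gamma|<2^{j+1}$.

For the process restricted to $B_n$, spread the unit weight of each counted component evenly over the cubes that it meets. All these cubes lie within a bounded distance of $B_n$. The components of size at least $2^J$ give each cube a mean weight of at most $C2^{-J}$. For a cube at distance more than $C2^J$ from $\partial B_n$, the smaller components give the same weight as in infinite volume. Letting $n\to\infty$, we get
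\begin{equation}\label{e:tail}
\Big|\mathsf b(v)-\sum_{j<J}\EE_vY_j\Big|\le C2^{-J}.
\end{equation}

\smallskip\noindent\underline{\it Step 2: Exploration.}
Fix $i\ge0$. The variable $Y_j\mathbf 1_{M=i}$ can be computed by revealing adaptively the points of at most $m=\lceil C(1+i)^d2^j\rceil$ cubes, as follows. First reveal the cubes near $Q_0$, and stop if $M\ne i$. Otherwise treat each component of $\mathsf A\cap Q_0$ in turn. Keep a list of cubes, initially $\{Q_0\}$, and reveal all the cubes within distance $T$ of the list. If the component, followed inside the listed cubes, touches an unlisted cube, add that cube to the list. Stop when there is no such cube, or when the list has $2^{j+1}$ members. In the first case the whole component has been found, and we know whether it is counted. In the second case it does not contribute to $Y_j$.

Reveal further cubes so that exactly $m$ are used. Their contents are independent Poisson processes on a unit cube, and $Y_j\mathbf 1_{M=i}$ is a function of them that does not depend on $v$. Let $S$ be their total number of points, a Poisson variable with mean $vm$. Differentiating the likelihood ratio gives
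\[
\partial_v^2\,\EE_v[Y_j\mathbf 1_{M=i}]=v^{-2}\,\EE_v\big[Y_j\mathbf 1_{M=i}\,((S-vm)^2-S)\big].
\]
The last factor has $L^2$ norm $\sqrt2\,vm$. So the derivative is at most $Cv^{-1}(1+i)^{2d}\PP_v[M\ge i]^{1/2}$ in absolute value. Summing over $i$, we find that the second difference of $\EE_vY_j$ with step $v\eps$ is $O(\eps^2)$, uniformly in $j$.

By \eqref{e:tail}, the second difference of $\mathsf b$ is at most $C(J\eps^2+2^{-J})$ in absolute value. Take $J=\lceil2\log_2(1/\eps)\rceil$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:pers} and \ref{t:iff}}

\begin{proof}[Proof of Theorem \ref{t:pers}]
By \eqref{e:dec} and Theorem \ref{t:main}, it suffices to bound $\omega_\th(\eps)$ by a power of $\eps$ for the families involved. In case (i), this is Lemma \ref{l:smear}.

For $k\in\{0,d-1\}$ as in (ii) and (iii), write $z_k+z_{k+1}=\beta_k+\sigma_{k+1}$. The second differences of the limiting means of $z_k$ and $z_{k+1}$ are both nonnegative. Hence Lemma \ref{l:akn}, integrated over $v=f(y)$, gives $\omega(\eps)\le C\eps\log(1/\eps)$ for each of them. This settles (ii), because $\beta_0^{r,s}=\beta_0(s)$. In case (iii), Lemmas \ref{l:sm} and \ref{l:akn} then give the same bound for $y_d$ on all of $[0,T]^2$.

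For the \v Cech complex with $d=3$, we have just treated $z_0,z_1,z_2,z_3$, and $\beta_1=z_1+z_2-\sigma_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Write $\beta_k=z_k+z_{k+1}-\sigma_{k+1}$. By (S1), the variation $V_x([0,T])$ is at most $CW_x$, with $\kappa$ large enough. The first assertion thus follows from Theorem \ref{t:doob} and the Poincar\'e inequality at $r=0$.

Let $u$ be the sum of the convex functions $h$ associated with $z_k(1)$ and $z_{k+1}(1)$. By scaling, the corresponding sum at radius $r>0$ is $t\mapsto r^{-d}u(tr^d)$. Therefore
\[
b_k(r)=r^{-d}u(r^d)-c\,r^{d(k+1)}.
\]
So (1) says that $u$ is differentiable on $(0,\infty)$. This holds if and only if both of its convex summands are differentiable. In that case Theorem \ref{t:main}(a) gives (2), with $G$ Gaussian; at $r=0$ the functions $h$ are linear. If $f(Y)$ has no atom, then $\mathsf c_f(\eps)\to0$, and Lemma \ref{l:smear} gives (1).

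Conversely, assume (2). For $F\in\mathbb D^{1,2}$,
\[
\EE[\hat\xi_s(DF)^4\mid\eta_n]=s\int(DF)^4d\la_n+3s^2\Big(\int(DF)^2d\la_n\Big)^2.
\]
So \eqref{e:trans} with $q=4$ bounds $\EE X_n(r)^4$ uniformly in $n$ and $r\le T$. Hence the variances of the increments of $X_n$ converge, and $G$ is continuous in $L^2$.

Let $u$ be differentiable at $r^d$. Derivatives of convex functions converge at points where the limit is differentiable. By \eqref{e:russo},
\[
\Cov\big(X_n(r),n^{-d/2}|\eta_n|\big)=n^{-d}\int\EE D_x\beta_k(r)\,\la_n(dx)\longrightarrow a(r):=u'(r^d)-c'r^{d(k+1)}.
\]
The variable $n^{-d/2}|\eta_n|$ has variance one. By the Cauchy--Schwarz inequality, $|a(r)-a(r')|\le\|G(r)-G(r')\|_2$ for any two such radii. These radii are dense, so the monotone function $u'$ has no jump. This is (1).
\end{proof}

\section{Application to the Minimal Spanning Tree}\label{s:mst}

Let $M_r(\chi)$ be the number of edges of length at most $r$ in the MST of $\chi$. The finite-dimensional limits of this process were found in \cite[Theorem 3.3]{Pe}. Finitely many statistics of the form $\int M_r\,\mu(dr)$ were studied quantitatively in \cite{LPY}.

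\begin{theorem}[Donsker theorem for the MST]\label{t:mst}
For every $d\ge2$ and every $f$, the process $X_n(r)=n^{-d/2}\ov{M_r(\eta_n)}$ converges weakly, in the uniform norm on $[0,\infty]$, to a continuous centered Gaussian process $G$. The restrictions to any $[0,T]$ satisfy $d_\infty(X_n,G)\le C_Tn^{-c}$, with $c=c(d)>0$.
\end{theorem}

In particular, a single coupling approximates all the statistics $\sum_e\varphi(|e|)$ at a polynomial rate, simultaneously for all weights $\varphi(x)=\mu([x,T])$ with $\mu$ a signed measure of total variation at most one.

\begin{proof}
Deleting the edges longer than $r$ from the MST leaves a forest with the same components as the geometric graph of radius $r$. Thus
\[
M_r=|\chi|-\beta_0(r)=\sigma_1(r)-z_1(r).
\]
The proof of Theorem \ref{t:pers} shows that Theorem \ref{t:main}(b) applies to these two families. This gives the rate on $[0,T]$. It also gives finite-dimensional convergence on $[0,\infty)$.

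It remains to check (V1) and (V2) on $[0,\infty]$. The degrees of a Euclidean MST are bounded by a constant $\Delta_d$ \cite{AS}. Inserting $x$ creates at most $\Delta_d$ edges, all incident to $x$, and removes fewer. So $V_x([0,\infty])\le2\Delta_d$, which gives (V1). On $[0,T]$, (V2) is verified for supermodular families in the proof of Theorem \ref{t:main}(a).

Suppose that all the tree edges at $x$ have length at most $T/2$, and let $r\ge T$. The tree neighbours of $x$ are then within distance $r$ of each other, so $D_xM_r$ does not depend on $r\in[T,\infty]$. By the Mecke formula,
\[
\EE\int V_x([T,\infty])\,\la_n(dx)\le4\Delta_d\,\EE\#\{\text{edges longer than }T/2\}\le C(1+n/T)^d.
\]
The last bound holds because distinct components of the graph of radius $T/2$ are at distance more than $T/2$. Taking $T$ large gives (V2), and Theorem \ref{t:tight} applies.
\end{proof}

\appendix

\section{Ancillary results}\label{s:anc}

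\noindent\underline{\it Poisson calculus.}
Let $\eta^{(s)}$ be obtained by deleting each point of $\eta$ independently with probability $s$, and take $\xi_s$ independent of both. Then $\eta^{(s)}+\xi_s$ has the law of $\eta$. For $F,G\in\mathbb D^{1,2}$, the covariance identity of \cite[Chapter 20]{LP} reads
\begin{equation}\label{e:cov}
\Cov(F,G)=\int_0^1\EE\int D_xF(\eta)\,D_xG(\eta^{(s)}+\xi_s)\,\la(dx)\,ds.
\end{equation}
It implies the Poincar\'e inequality $\Var F\le\EE\int(D_xF)^2\la(dx)$. For a functional of polynomial growth in the number of points, \cite[Chapter 19]{LP} and the Mecke formula give
\begin{equation}\label{e:russo}
\frac{d}{dt}\EE_{t\la}F=\int\EE_{t\la}D_xF\,\la(dx),\qquad\Cov(F,|\eta|)=\int\EE D_xF\,\la(dx).
\end{equation}
Wu's inequality \cite{Wu} states that, for an integrable $G>0$,
\begin{equation}\label{e:wu}
\Ent(G):=\EE\Big[G\log\frac G{\EE G}\Big]\le\EE\int\frac{(D_xG)^2}{G}\,\la(dx).
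\end{equation}
Bernstein's bound for Poisson integrals and \cite[Corollary 2.6]{BLM} give, for deterministic $\phi_1,\dots,\phi_m$,
\begin{equation}\label{e:bern}
\EE\max_i|\hat\xi_s(\phi_i)|\le\sqrt{2s\log2m}\,\max_i\|\phi_i\|_{L^2(\la)}+\tfrac13\log(2m)\max_i\|\phi_i\|_{L^\infty(\la)}.
\end{equation}

\noindent\underline{\it Gaussian approximation.}
Write $N_\Sigma$ for a centered Gaussian vector with covariance $\Sigma$. If $Y_i\in\RR^m$ are independent and centered, and $\Sigma$ is the covariance of their sum, then
\begin{equation}\label{e:lind}
\dw\Big(\sum_iY_i,N_\Sigma\Big)\le C\Big(m\sum_i\EE\|Y_i\|^3\Big)^{1/3}.
\end{equation}
Indeed, convolving a 1-Lipschitz function with the law of $\eps N_{\mathrm{Id}}$ changes it by at most $\eps\sqrt m$, and makes its third directional derivatives at most $C\eps^{-2}$. Lindeberg's replacement argument and optimization in $\eps$ give \eqref{e:lind}. The Powers--St{\o}rmer inequality \cite{PS} bounds $\|\Sigma^{1/2}-\Sigma'^{1/2}\|_{\rm HS}^2$ by the trace norm of $\Sigma-\Sigma'$. Hence
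\begin{equation}\label{e:ps}
\dw(N_\Sigma,N_{\Sigma'})\le m\max_{i,j}|\Sigma_{ij}-\Sigma'_{ij}|^{1/2}.
\end{equation}

\section{Proof of the main estimates}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:trans}}

Let $G$ be bounded, so that $G\in\mathbb D^{1,2}$. Apply the Mecke formula to $\xi_s$, conditionally on $(\eta,\eta^{(s)})$. This gives
\[
\EE\big[G(\eta^{(s)}+\xi_s)\,\hat\xi_s(DF(\eta))\big]=s\,\EE\int D_xF(\eta)\,D_xG(\eta^{(s)}+\xi_s)\,\la(dx).
\]
By \eqref{e:cov},
\[
\Cov(F,G)=\int_0^1\EE\big[G(\eta^{(s)}+\xi_s)\,\hat\xi_s(DF(\eta))\big]\frac{ds}s.
\]
Let $Z\ge0$ be a bounded functional with $\|Z\|_{q'}\le1$, where $q'$ is conjugate to $q$. Put $G_i=Z\,\mathrm{sgn}(\ov F_i)$ if $i$ is the first index that maximizes $|\ov F_i|$, and $G_i=0$ otherwise. Then $\sum_i\Cov(F_i,G_i)=\EE[Z\max_i|\ov F_i|]$ and $\sum_i|G_i|\le Z$. H\"older's inequality and duality give \eqref{e:trans}.

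To obtain \eqref{e:max}, take $q=1$ and condition on $\eta$. For $s\ge1/N$, use \eqref{e:bern}. For $s<1/N$, use the trivial bound $\EE\max_i|\hat\xi_s(\phi_i)|\le2sN\max_i\|\phi_i\|_{L^\infty(\la)}$. \qed

\subsection{Proof of Theorem \ref{t:doob}}

By monotone convergence, it suffices to consider finitely many times $t_0=u_0<\dots<u_m$. Condition on $\eta$, and set
\[
\phi_i(x)=D_xF_{u_i}-D_xF_{u_{i-1}},\qquad w(x)=\sum_i|\phi_i(x)|\le V_x(I).
\]
Give each point $x$ of $\xi_s$ with $w(x)>0$ an independent label, equal to $i$ with probability $|\phi_i(x)|/w(x)$. Define
\[
U_i=\sum_{x\text{ with label }i}w(x)\,\mathrm{sgn}\,\phi_i(x)-s\int\phi_i\,d\la.
\]
By the marking theorem, the $U_i$ are independent and centered, and $\sum_i\EE U_i^2=s\int w^2d\la$. Also $\EE[U_i\mid\xi_s]=\hat\xi_s(\phi_i)$. The inequalities of Jensen and Doob give
\[
\EE\Big[\max_k\big|\hat\xi_s(DF_{u_k}-DF_{u_0})\big|^2\,\Big|\,\eta\Big]\le4s\int V_x(I)^2\la(dx).
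\]
Now apply \eqref{e:trans} with $q=2$, and use $\int_0^12s^{-1/2}ds=4$. \qed

\subsection{Proof of Theorem \ref{t:tight}}

We drop the index $n$. Fix a small $\de$, take the intervals of (V2), and let
\[
Z_j=\sup_{t,t'\in I_j}|\ov F_t-\ov F_{t'}|.
\]
By Theorem \ref{t:doob} and H\"older's inequality, for large $n$,
\[
\EE Z_j^2\le64\Big(\EE\int V_x(I_j)\,d\la\Big)^{2/3}\Big(\EE\int V_x(I)^4d\la\Big)^{1/3}\le a:=C\de^{2/3}N.
\]
This does not yet control $\max_jZ_j$, because the number of intervals is of order $1/\de$ or more. We use \eqref{e:wu} to exclude rare large values.

Since $Z_j$ is a seminorm of $\ov F$, we have $|D_xZ_j|\le V_x(I_j)$. Hence $G_j=Z_j^2+a$ satisfies
\[
\frac{(D_xG_j)^2}{G_j}\le8V_x(I_j)^2+\frac2aV_x(I_j)^4.
\]
Variations add up, so $\sum_jV_x(I_j)=V_x(I)$. Therefore \eqref{e:wu} and (V1) give
\[
\sum_j\Ent(G_j)\le CN(1+1/a)\le CN
\]
for large $n$. The entropy $\Ent(G_j)$ is the mean of the nonnegative variable $G_j\log(G_j/\EE G_j)-G_j+\EE G_j$. Put $b=\de^{1/3}N$. As $\EE G_j\le2a$, this variable is at least $Z_j^2\log(b/(2ea))$ on $\{Z_j^2\ge b\}$. Consequently,
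\[
\EE\max_jZ_j^2\le b+\sum_j\EE\big[Z_j^2\mathbf 1_{Z_j^2\ge b}\big]\le N\Big(\de^{1/3}+\frac{C}{\log(1/\de)}\Big).
\]
Two sufficiently close times lie in the same interval or in adjacent intervals. Letting $\de\to0$ proves the first claim. The second is the usual criterion for weak convergence in the uniform norm. \qed

\subsection{Proof of Proposition \ref{p:two}}

By (S1), $0\le D_xH^{[\ell]}\le D_xH\le W_x$. Let $S$ be the set of points of $B_n$ that lie in none of the cubes $Q$, or within distance $\kappa$ of the boundary of one of them. Its volume is at most $Cn^d(1/\ell+\ell/n)$. By (S2), $H$ and $H^{[\ell]}$ agree on $\chi\setminus S$. Therefore
\begin{equation}\label{e:cut}
0\le H_\th(\chi)-H_\th^{[\ell]}(\chi)\le\sum_{x\in\chi\cap S}W_x(\chi).
\end{equation}
Let $g_{\th,n}(v)$ be the mean of $n^{-d}H_\th$ at constant intensity $v$. By \eqref{e:russo} and (S1), this function is convex, and it is locally Lipschitz uniformly in $n$ and $\th$. By \eqref{e:cut}, $|g_{\th,n}-g_{\th,\ell}|\le C(1/\ell+\ell/n)$ on bounded sets. So the limit $g_\th$ exists, and $|g_{\th,\ell}-g_\th|\le C/\ell$.

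Let $h_{\th,n}(t)$ and $h_{\th,n}^{[\ell]}(t)$ be the means of $n^{-d}H_\th$ and $n^{-d}H^{[\ell]}_\th$ under the intensity $t\la_n$. Both are convex in $t$. On each cube $Q$, the intensity lies between two constants that differ by at most $C\ell/n$, and $H_\th$ is increasing. Together with \eqref{e:cut}, this gives
\begin{equation}\label{e:mean}
|h_{\th,n}(t)-h_\th(t)|+|h^{[\ell]}_{\th,n}(t)-h_\th(t)|\le C/\ell,\qquad t\le2,\quad\ell\le\sqrt n.
\end{equation}
Let $a_\th$ be the left derivative of $h_\th$ at $1$. Suppose that $\tilde h$ is convex and that $|\tilde h-h_\th|\le\rho$ on $[1/2,3/2]$. Comparing difference quotients shows that each one-sided derivative of $\tilde h$ satisfies
\begin{equation}\label{e:convex}
|\tilde h'(1)-a_\th|\le\omega_\th(\eps)+2\rho/\eps,\qquad0<\eps\le1/2.
\end{equation}
Thus
\begin{equation}\label{e:der}
|h_{\th,n}'(1)-a_\th|+|(h^{[\ell]}_{\th,n})'(1)-a_\th|\le C\psi_\th(\ell).
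\end{equation}
The difference inside the absolute value in \eqref{e:two} is nonnegative. By \eqref{e:russo}, the left-hand side of \eqref{e:two} therefore equals $h_{\th,n}'(1)-(h^{[\ell]}_{\th,n})'(1)$. \qed

\subsection{Proof of Theorem \ref{t:main}}

\noindent\underline{\it Step 1: Finite-dimensional bounds.}
Choose $m$ pairs $(i,\th)$. Let $\mathbf H$ be the vector of the corresponding functionals, and let $\psi(\ell)$ be the largest of their $\psi^i_\th(\ell)$. Let $\mathbf X_n$ and $\mathbf X_n^{[\ell]}$ be the centered values of $n^{-d/2}\mathbf H$ and $n^{-d/2}\mathbf H^{[\ell]}$ at $\eta_n$.

If $0\le\zeta\le W_x$, then $\zeta^2\le\zeta^{1/2}W_x^{3/2}$. So the Poincar\'e and Cauchy--Schwarz inequalities, with \eqref{e:two}, give
\[
\EE\|\mathbf X_n-\mathbf X^{[\ell]}_n\|^2\le Cm\,\psi(\ell)^{1/2}.
\]
The vector $\mathbf X^{[\ell]}_n$ is a sum of at most $(n/\ell)^d$ independent terms, and $\|H_\th(\eta_n\cap Q)\|_4\le C\ell^d$ by (S1). By \eqref{e:lind}, its distance to the Gaussian vector with the same covariance is at most $Cm\,\ell^{2d/3}n^{-d/6}$.

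Let $\Gamma_\ell(v)$ be the covariance matrix of $\ell^{-d/2}\mathbf H$ at constant intensity $v$ on $B_\ell$, and put $\Sigma_\ell=\int\Gamma_\ell(f(y))dy$. For $x\in Q$, we can couple $\eta_n\cap Q$ with a Poisson process of intensity $f(x/n)$ so that they differ with probability at most $C\ell^{d+1}/n$. By the fourth moment bound, each entry of $\Cov(\mathbf X_n^{[\ell]})-\Sigma_\ell$ is then at most $C\ell^{2d}n^{-1/2}$ in absolute value. Using \eqref{e:ps}, we obtain
\begin{equation}\label{e:fdd}
\dw(\mathbf X_n,N_{\Sigma_\ell})\le Cm\big(\psi(\ell)^{1/4}+\ell^dn^{-1/4}\big),\qquad\ell\le\sqrt n.
\end{equation}

In both (a) and (b), $\psi(\ell)\to0$. Letting $n\to\infty$ in \eqref{e:fdd} shows that the laws of $N_{\Sigma_\ell}$ form a Cauchy sequence. Their limit is a Gaussian law $N_\Sigma$, at distance at most $Cm\psi(\ell)^{1/4}$ from $N_{\Sigma_\ell}$. So \eqref{e:fdd} also holds with $\Sigma$ in place of $\Sigma_\ell$. These limits are consistent, and define a centered Gaussian field $G$.

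\smallskip\noindent\underline{\it Step 2: Proof of {\bf(a)}.}
From now on we treat one family at a time, and drop the index $i$. By (S1), $H_{\th'}-H_\th$ is increasing in $\chi$ when $\th\le\th'$. So (S3) also applies to all the intensities $t\la_n$ with $t\le2$. It gives
\begin{equation}\label{e:lip}
|h_{\th}(t)-h_{\th'}(t)|\le C\|\th-\th'\|,\qquad t\le2.
\end{equation}
By \eqref{e:convex} and differentiability, $\th\mapsto a_\th$ is continuous. When $p=1$, monotonicity and \eqref{e:der} give
\[
n^{-d}\,\EE\int V_x([\th,\th'])\,\la_n(dx)=h'_{\th',n}(1)-h'_{\th,n}(1)\longrightarrow a_{\th'}-a_\th.
\]
This proves (V2), and (V1) follows from $V_x\le W_x$. Theorem \ref{t:tight} and Step 1 give (a).

\smallskip\noindent\underline{\it Step 3: Oscillations.}
Assume the hypothesis of (b). All exponents $c$ below depend only on $d$, $p$ and $\gamma$. We have $\psi_\th(\ell)\le C\ell^{-c}$. By \eqref{e:convex} and \eqref{e:lip}, also $|a_\th-a_{\th'}|\le C\|\th-\th'\|^c$. Put
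\[
A_\th(\chi)=n^{-d}\int D_xH_\th(\chi)\,\la_n(dx),
\]
and define $A_\th^{[\ell]}$ in the same way from $H^{[\ell]}_\th$. The variable $A^{[\ell]}_\th(\eta_n)$ is a sum of independent terms, with variance at most $C(\ell/n)^d$. Taking $\ell=\lfloor\sqrt n\rfloor$ in \eqref{e:two} and \eqref{e:der}, we get
\begin{equation}\label{e:A}
\EE|A_\th(\eta_n)-a_\th|\le Cn^{-c}.
\end{equation}

Let $1/\de\le n$ be an integer. Divide $\Theta$ into cells $I=[\th_I^-,\th_I^+]$ of side $T\de$, and let
\[
\Delta=\max_I\big(A_{\th_I^+}(\eta_n)-A_{\th_I^-}(\eta_n)\big).
\]
By \eqref{e:A}, $\EE\Delta\le C(\de^c+\de^{-p}n^{-c})$.

Refine this grid to mesh $T\de n^{-d}$. The fine grid has at most $n^C$ points. For a fine grid point $\th\in I$, let $F=H_\th-H_{\th^-_I}$. With $W^*=\sup_{x\in B_n}W_x(\eta_n)$, condition (S1) gives
\[
0\le D_xF\le W^*,\qquad\int(D_xF)^2\la_n(dx)\le n^dW^*\Delta.
\]
Moreover, $\EE W^*\le C(\log n)^\kappa$ by the Poisson tail bound. Apply \eqref{e:max} to all these functionals $F$. For a general $\th$, monotonicity and (S3) place $X_n(\th)$ between its values at the two extreme corners of its fine cell, up to an error $Cn^{-d/2}$. We conclude that
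\begin{equation}\label{e:osc}
\EE\max_I\sup_{\th\in I}|X_n(\th)-X_n(\th_I^-)|\le C(\log n)^C\big(\de^c+\de^{-p}n^{-c}\big)^{1/2}.
\end{equation}

\smallskip\noindent\underline{\it Step 4: Proof of {\bf(b)}.}
For $\th\le\th'$, the Poincar\'e inequality, used as in Step 1, and Fatou's lemma give
\[
\EE(G(\th')-G(\th))^2\le C(a_{\th'}-a_\th)^{1/2}\le C\|\th'-\th\|^c.
\]
This extends to all pairs by passing through $\th\wedge\th'$. By Dudley's entropy bound, $G$ has a continuous version, whose largest oscillation over the cells has mean at most $C\de^c$.

Take $\ell=\lfloor n^{1/(8d)}\rfloor$ in \eqref{e:fdd}. Then the values of $X_n$ and $G$ at the points $\th_I^-$ can be coupled with mean error at most $C\de^{-p}n^{-c}$. Extend this coupling using the conditional laws of $\eta_n$ and of $G$ given these values. Together with \eqref{e:osc}, this gives
\[
d_\infty(X_n,G)\le C(\log n)^C\big(\de^c+\de^{-p}n^{-c}\big)^{1/2}+C\de^{-p}n^{-c}.
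\]
Choosing $\de$ to be a sufficiently small negative power of $n$ proves (b).

\smallskip\noindent\underline{\it Step 5: Proof of {\bf(c)}.}
Put $N=n^d$. Let $x_1,x_2,\dots$ be independent with law $\la_n/N$, and let $\chi_j=\{x_1,\dots,x_j\}$. Realize $\eta_n$ as $\chi_{N'}$, with $N'$ an independent Poisson variable of mean $N$. Let $j_\pm=N\pm\lceil N^{2/3}\rceil$ and $\rho=N^{-1/4}\le n^{-1/2}$. Poisson variables with means $N(1-\rho)$, $N$ and $N(1+\rho)$ lie respectively below $j_-$, in $[j_-,j_+]$ and above $j_+$, except on events of probability $O(e^{-n^c})$. These events contribute negligibly, since all our variables have polynomially bounded second moments.

The mean $\EE A_\th(\chi_j)$ is nondecreasing in $j$, and $h'_{\th,n}(t)$ is its average over a Poisson index $j$ of mean $tN$. By \eqref{e:mean}, the convex functions $h_{\th,n}(\cdot\pm\rho)$ are within $Cn^{-1/2}$ of $h_\th$. So \eqref{e:convex} gives $|h'_{\th,n}(1\pm\rho)-a_\th|\le Cn^{-c}$. It follows that
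\[
|\EE A_\th(\chi_j)-a_\th|\le Cn^{-c},\qquad j_-\le j\le j_+.
\]
Since $A_\th(\chi_{j_-})\le A_\th(\eta_n)$ outside a negligible event, \eqref{e:A} now yields $\EE|A_\th(\chi_{j_-})-a_\th|\le Cn^{-c}$.

For $j_-\le j<j_+$, the increment $H_\th(\chi_{j+1})-H_\th(\chi_j)$ is at least $D_{x_{j+1}}H_\th(\chi_{j_-})$. The difference between the two has mean at most $Cn^{-c}$. Given $\chi_{j_-}$, the latter variables are independent with mean $A_\th(\chi_{j_-})$, and their unconditional second moments are bounded. Summing $|N'-N|$ increments, we find that
\[
R_\th=H_\th(\eta_n)-H_\th(\chi_N)-a_\th(N'-N)
\]
satisfies $\EE|R_\th|\le Cn^{d/2-c}$. Both $H_\th(\eta_n)-H_\th(\chi_N)$ and $a_\th(N'-N)$ are monotone in $\th$. Using the grid of mesh $T\de$, we deduce that
\[
n^{-d/2}\,\EE\sup_\th|R_\th|\le C(\de^{-p}n^{-c}+\de^c),
\]
which is at most a negative power of $n$ for a suitable $\de$.

Finally, apply (b) after adjoining the supermodular family $|\chi|$, for which $\omega=0$. Let $G^0$ be the corresponding Gaussian coordinate. This proves (c), with limit $G(i,\th)-a^i_\th G^0$. \qed

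\begin{thebibliography}{99}\small

\bibitem{AKN} Aizenman, M.; Kesten, H.; Newman, C. M. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111 (1987).

\bibitem{AS} Aldous, D.; Steele, J. M. Asymptotics for Euclidean minimal spanning trees on random points. \emph{Probab. Theory Related Fields} 92 (1992).

\bibitem{BPR} Basu, S.; Pollack, R.; Roy, M.-F. \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer, 2006.

\bibitem{BKRR} Bauer, U.; Kerber, M.; Roll, F.; Rolle, A. A unified view on the functorial nerve theorem and its variations. \emph{Expo. Math.} 41 (2023).

\bibitem{BCHS} Biscio, C. A. N.; Chenavier, N.; Hirsch, C.; Svane, A. M. Testing goodness of fit for point processes via topological data analysis. \emph{Electron. J. Stat.} 14 (2020).

\bibitem{BLM} Boucheron, S.; Lugosi, G.; Massart, P. \emph{Concentration Inequalities}. Oxford University Press, 2013.

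\bibitem{CS} Chatterjee, S.; Sen, S. Minimal spanning trees and Stein's method. \emph{Ann. Appl. Probab.} 27 (2017).

\bibitem{Go} Gordin, M. Vector-valued concentration inequalities on the biased discrete cube. Preprint (2024).

\bibitem{HST} Hiraoka, Y.; Shirai, T.; Trinh, K. D. Limit theorems for persistence diagrams. \emph{Ann. Appl. Probab.} 28 (2018).

\bibitem{IHV} Ivanisvili, P.; van Handel, R.; Volberg, A. Rademacher type and Enflo type coincide. \emph{Ann. of Math.} 192 (2020).

\bibitem{KL} Kesten, H.; Lee, S. The central limit theorem for weighted minimal spanning trees on random points. \emph{Ann. Appl. Probab.} 6 (1996).

\bibitem{KH} Krebs, J.; Hirsch, C. Functional central limit theorems for persistent Betti numbers on cylindrical networks. \emph{Scand. J. Stat.} 49 (2022).

\bibitem{KP} Krebs, J.; Polonik, W. On the asymptotic normality of persistent Betti numbers. arXiv:1903.03280.

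\bibitem{KRP} Krebs, J.; Roycraft, B.; Polonik, W. On approximation theorems for the Euler characteristic with applications to the bootstrap. \emph{Electron. J. Stat.} 15 (2021).

\bibitem{LPY} Lachi\`eze-Rey, R.; Peccati, G.; Yang, X. Quantitative two-scale stabilization on the Poisson space. \emph{Ann. Appl. Probab.} 32 (2022); arXiv:2010.13362.

\bibitem{LP} Last, G.; Penrose, M. D. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LiP} Linial, N.; Peled, Y. On the phase transition in random simplicial complexes. \emph{Ann. of Math.} 184 (2016).

\bibitem{OT} Owada, T.; Thomas, A. M. Limit theorems for process-level Betti numbers for sparse and critical regimes. \emph{Adv. in Appl. Probab.} 52 (2020).

\bibitem{Pe} Penrose, M. D. Multivariate spatial central limit theorems with applications to percolation and spatial graphs. \emph{Ann. Probab.} 33 (2005).

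\bibitem{PY} Penrose, M. D.; Yukich, J. E. Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} 11 (2001).

\bibitem{Pi} Pisier, G. Probabilistic methods in the geometry of Banach spaces. In: \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.

\bibitem{PS} Powers, R. T.; St{\o}rmer, E. Free states of the canonical anticommutation relations. \emph{Comm. Math. Phys.} 16 (1970).

\bibitem{SBP} Shi, Z.; Balasubramanian, K.; Polonik, W. A flexible approach for normal approximation of geometric and topological statistics. arXiv:2210.10744.

\bibitem{Su} Su, Z.-Y. A boundary comparison method for Gaussian fluctuations in planar Euclidean optimization. arXiv:2611.31241.

\bibitem{TO} Thomas, A. M.; Owada, T. Functional limit theorems for the Euler characteristic process in the critical regime. \emph{Adv. in Appl. Probab.} 53 (2021).

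\bibitem{TY} Trauthwein, T.; Yukich, J. E. Second-order Poincar\'e inequalities and localization on the Poisson space. arXiv:2605.23292.

\bibitem{Tr} Trinh, K. D. On central limit theorems in stochastic geometry for add-one cost stabilizing functionals. \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{Wu} Wu, L. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118 (2000).

\bibitem{YSA} Yogeshwaran, D.; Subag, E.; Adler, R. J. Random geometric complexes in the thermodynamic regime. \emph{Probab. Theory Related Fields} 167 (2017).

\end{thebibliography}
\end{document}
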